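\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{prob}[theo]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\MN}{\mathcal{MN}}
\newcommand{\KT}{\mathfrak{KT}}
\newcommand{\Co}{\mathfrak{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Ascending subgroups and Morse--Novikov numbers]
{Ascending subgroups and Morse--Novikov numbers of knots and links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $L\subset S^3$ be an oriented link. A Morse map
$f:S^3\setminus L\to S^1$ is \emph{regular} if $f(x,y)=y/|y|$ in some
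tubular neighborhood $L\times D^2$ whose circles $\{x\}\times\partial D^2$
are positive meridians. Write $m_i(f)$ for the number of its critical
points of index $i$. The least value of $\sum_i m_i(f)$ is the
\emph{Morse--Novikov number} $\MN(L)$ of \cite{PRW}. Ordinary Novikov
homology says nothing about this number for knots with Alexander polynomial
$1$, such as the Kinoshita--Terasaka knot $\KT$ and the Conway knot $\Co$.
H.~Goda and A.~Pajitnov \cite{GP} therefore twisted the homology by a
$d$-dimensional representation $\rho$. Their main results are the
inequalities
\begin{equation}\label{f:nov}
m_i(f)\geq\frac1d\big(\wh b_i(L,\rho)+\wh q_i(L,\rho)+\wh q_{i-1}(L,\rho)\big)
\end{equation}
and the following estimates for the connected sum $nK$ of $n$ copies of $K$:
\begin{equation}\label{f:gp}
2n/5\leq\MN(nK)\leq 2n\qquad\text{for } K=\KT,\ \Co.
\end{equation}

Their proof of \eqref{f:nov} rests on the Novikov complex over the completed
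group ring \cite{P}; an algebraic substitute for that complex is given in
\cite{FR}. The lower bound in \eqref{f:gp} needs in addition a
representation of each knot group and a machine computation, which for $\Co$
is a $50\times50$ determinant. The upper bound uses Heegaard splittings of
sutured manifolds. Later S.~Friedl and S.~Vidussi \cite{FV} obtained linear
growth of $\MN(nK)$ for all non-fibred $K$ from subgroup separability.
K.~Baker \cite{Ba}, extending work of F.~Manjarrez-Guti\'errez \cite{MG},
proved that $\MN$ is additive. His proof uses weak reduction and
amalgamation of circular generalized Heegaard splittings, and a theorem on
the position of annuli in locally thin splittings. Additivity sharpens
\eqref{f:gp} to
\begin{equation}\label{f:exact}
\MN(n\KT)=\MN(n\Co)=2n.
\end{equation}

Here we give elementary proofs of \eqref{f:nov} and \eqref{f:exact}, and
hence of \eqref{f:gp}. Both lower bounds come from one observation
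(Section~\ref{s:morse}). A sublevel set of $f$ in the infinite cyclic
covering carries a subgroup $H$ whose conjugate by a meridian is generated
by $H$ and at most $m_1(f)$ further elements. Nakayama's lemma turns this
into \eqref{f:nov} (Section~\ref{s:nov}). For a connected sum the group of
the covering is a free product, and a count of generators shows that each
summand needs one of the further elements (Sections~\ref{s:free}
and~\ref{s:lower}). This count involves no representation, no computation and
no Heegaard theory, and it is independent of Section~\ref{s:nov}. Its only
input from $3$-manifold theory is the fibration theorem of J.~Stallings.
The upper bound is read off from two braid words (Section~\ref{s:upper}).
We do not recover Baker's additivity theorem in general.

Ascending subgroups are familiar from the work of R.~Bieri, W.~Neumann and
R.~Strebel \cite{BNS}, which J.-C.~Sikorav \cite{Si} related to Novikov
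homology. D.~Cooper and S.~Tillmann \cite{CT} bound $m_1(f)$ by a relative
number of generators in an HNN splitting, and Proposition~\ref{p:morse} is a
variant of their bound. Lemma~\ref{l:fold} adapts Stallings' proof of
Grushko's theorem \cite{St2}; see also \cite{KWM}. The braid estimate of
Section~\ref{s:upper} is due to B.~Bode and M.~Dennis \cite{BD}, and we
include a proof. The step for which we know no earlier source is the count
in Proposition~\ref{p:count}.

\section{Morse maps and ascending subgroups}\label{s:morse}

Let $\tau$ be an automorphism of a group $N$. For $S\subset N$ let
$\langle S\rangle_-$ be the subgroup generated by the sets $\tau^{-k}S$,
$k\geq0$. Define $\langle S\rangle_+$ in the same way with $\tau^kS$.

\begin{defi}\label{d:asc}
A subgroup $H\subset N$ is \emph{$m$-ascending} if
\begin{enumerate}
\item[(i)] $\tau H=\langle H,x_1,\dots,x_m\rangle$ for some
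$x_1,\dots,x_m\in N$;
\item[(ii)] $N=\bigcup_{k\geq0}\tau^kH$;
\item[(iii)] $H\subset\langle S\rangle_-$ for some finite set $S\subset N$.
\end{enumerate}
\end{defi}

Let $f$ be a regular Morse map for $L$. Remove a smaller open tube inside
$L\times D^2$ to obtain the compact exterior $E$. Identify $S^1$ with
$\RR/\ZZ$ so that $0$ is a regular value. Fix a positive meridian circle
$\mu\subset\partial E$, and take its point in $f^{-1}(0)$ as the base point.
Put
$$
G=\pi_1E,\quad \xi=f_*:G\to\ZZ,\quad N=\ker\xi,\quad
\tau(g)=\mu g\mu^{-1}.
$$

\begin{prop}\label{p:morse}
Let $m=m_1(f)-m_0(f)$. Then $m=m_2(f)-m_3(f)$, and $N$ has an $m$-ascending
subgroup.
\end{prop}

\begin{proof}
Since $f|\partial E$ has no critical points, $f$ has a gradient-like vector
field tangent to $\partial E$, and ordinary Morse theory applies. In
particular $\sum(-1)^im_i(f)=\chi(E)=0$, which is the first assertion.

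Let $\bar E$ be the infinite cyclic covering, with base point $o$, so that
$\pi_1(\bar E,o)=N$. Lift $f$ to $F:\bar E\to\RR$ with $F(o)=0$, and let $T$
be the deck transformation with $FT=F+1$. The meridian $\mu$ is covered by a
line $\ell$, which $F$ maps homeomorphically onto $\RR$. For $k\in\ZZ$ let
$Y_k$ be the component of $\{F\leq k\}$ that meets $\ell$. Then
$Y_k=T^kY_0\subset Y_{k+1}$. Define $H$ as the image of $\pi_1(Y_0,o)$ in $N$.
For $k\geq0$ the image of $\pi_1(Y_k,o)$ is $\tau^kH$.

\emph{Property} (ii). Any compact subset of $\bar E$ lies in a compact
connected set containing $o$, and hence in some $Y_k$. Apply this to loops.

\emph{Property} (i). By the same remark $F^{-1}[-1,0]\subset Y_a$ for some
$a\geq0$. Translating, we get $\{F\leq-a\}\subset Y_0$. Thus
$Y_1\cap\{F\leq0\}$ is the disjoint union of $Y_0$ and a compact manifold.
Apply Morse theory to this compact manifold, and then to
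$Y_1\cap F^{-1}[0,1]$. Up to homotopy, $Y_1$ is obtained from $Y_0$ by
attaching one $i$-cell for each critical point of index $i$ in
$Y_1\setminus Y_0$. The sets $Y_k$ have union $\bar E$ and empty
intersection, so each $T$-orbit meets $Y_1\setminus Y_0$ exactly once.
Hence the number of $i$-cells is $m_i(f)$. As $Y_0$ and $Y_1$ are connected,
$m_0(f)$ of the $1$-cells serve to join the $0$-cells to $Y_0$. The other
$m$ generate $\pi_1Y_1$ together with the image of $\pi_1Y_0$.

\emph{Property} (iii). Lift to $\bar E$ a finite triangulation of $E$ in
which the base point is a vertex. Join each vertex to $\ell$ by a path,
choosing these paths $T$-equivariantly. Since $\ell$ is contractible, each
oriented edge $e$ now defines an element $g_e\in N$, and $g_{Te}=\tau g_e$.
Take a finite subcomplex $D\supset F^{-1}[-1,0]$ and put
$S=\{g_e: e\subset D\}$. A loop in $Y_0$ is homotopic to an edge loop in
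$\bigcup_{k\geq0}T^{-k}D$, so its class lies in $\langle S\rangle_-$.
\end{proof}

\section{The twisted Novikov inequalities}\label{s:nov}

We use the conventions of \cite{GP}. Let $R$ be $\ZZ$ or a field, so that
$\wh Q=R((t))$ is a principal ideal domain. Let $\rho:G\to GL(d,R)$ satisfy
$\rho(gh)=\rho(h)\rho(g)$. Then $V=\wh Q^d$ is a right $G$-module under
$vg=t^{-\xi(g)}\rho(g)v$. The twisted Novikov homology is $H_*(E;V)$. The
rank of $H_i(E;V)$ is denoted by $\wh b_i(L,\rho)$, and the least number of
generators of its torsion submodule by $\wh q_i(L,\rho)$. The sum
$\wh b_i+\wh q_i$ is thus the least number of generators of $H_i(E;V)$.

\begin{theo}[{\cite[Theorem 4.2]{GP}}]
The inequality \eqref{f:nov} holds for every oriented link $L$, every regular
Morse map $f$, every $\rho$ and every $i$.
\end{theo}

\begin{proof}
Take $m$ and $H$ from Proposition~\ref{p:morse}, with $x_j$ and $S$ as in
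Definition~\ref{d:asc}. We first show that $H_1(E;V)$ is generated by $dm$
elements.

The matrix $1-t\rho(\mu)^{-1}$ is invertible over $R[[t]]$, so
$H_*(\mu;V)=0$. Hence $H_0(E;V)=0$ and $H_1(E;V)=H_1(E,\mu;V)$. Compute the
last module from a CW model with one vertex in which $\mu$ is an edge. It is
generated by the classes $[v,g]$ of the chains $v\otimes\tilde g$, where
$v\in V$ and $\tilde g$ is the based lift of an edge loop representing
$g\in G$ to the universal covering. These classes are linear in $v$, and
\begin{equation}\label{f:cocycle}
[v,gh]=[v,g]+[vg,h],\qquad [v,\mu]=0.
\end{equation}
Let $M$ be the quotient by all the $[v,x_j]$. They span a submodule with
$dm$ generators, so it suffices to prove that $M=0$.

Put $V_0=R[[t]]^d$. For $A\subset N$ let $\Lambda(A)\subset M$ be the
$R[[t]]$-span of the $[v,g]$ with $v\in V_0$ and $g\in A$. Since $N$
preserves $V_0$ and $V_0\mu^{-1}=tV_0$, the relations \eqref{f:cocycle} give
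$$
\Lambda(\langle A\rangle)=\Lambda(A),\qquad
\Lambda(\tau^{-1}A)=t\Lambda(A).
$$
By (iii), $\Lambda(H)\subset\Lambda(S)$, so $\Lambda(H)$ is finitely
generated over the Noetherian ring $R[[t]]$. By (i),
$\Lambda(H)=t\Lambda(\tau H)=t\Lambda(H)$. As $t$ lies in the Jacobson
radical, Nakayama's lemma gives $\Lambda(H)=0$. By (ii), $\Lambda(N)=0$.
Since $N$ and $\mu$ generate $G$, it follows that $M=0$.

Thus $\wh b_1+\wh q_1\leq dm$. The exterior $E$ has the homotopy type of a
finite $2$-complex with Euler characteristic $0$. So $H_2(E;V)$ is free of
rank $\wh b_1$, and the higher homology vanishes. The right side of
\eqref{f:nov} is therefore $0$ for $i\neq1,2$. For $i=1,2$ it is
$(\wh b_1+\wh q_1)/d\leq m\leq m_i(f)$.
\end{proof}

\section{Ascending subgroups of free products}\label{s:free}

In this section $N=N_1*\dots*N_n$ is any free product. For groups
$P\subset J$ let $\rk(J|P)$ be the least number of elements that generate
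$J$ together with $P$.

\begin{lemm}\label{l:fold}
Let $J$ be a subgroup of $N$, and for each $i$ let $P_i$ be a proper subgroup
of $P_i'=J\cap N_i$. Put $P=\langle P_1,\dots,P_n\rangle$ and
$P'=\langle P'_1,\dots,P'_n\rangle$. If $\rk(J|P)$ is finite, then
$$\rk(J|P)\geq\rk(J|P')+n.$$
\end{lemm}

\begin{proof}
Consider finite connected graphs $\Gamma$ with a base vertex $o$, in which
each edge has a color $i$ and, once oriented, a label in $N_i$. Reversing an
edge inverts its label, and labels multiply along paths. Form $\Gamma^+$ by
adding at $o$, for each $i$ and each $g\in P_i$, a loop of color $i$ and
label $g$. Call $\Gamma$ \emph{admissible} if its first Betti number is
$\rk(J|P)$ and the labels of the closed paths at $o$ in $\Gamma^+$ form the
group $J$. A wedge of subdivided circles spelling a smallest set of
generators of $J$ over $P$ is admissible. Choose an admissible $\Gamma$ with
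the fewest vertices.

An end of an edge $e$ of $\Gamma$ may be \emph{slid} along any path in
$\Gamma^+$ that has the color of $e$ and does not use $e$. The label of $e$
is then multiplied by that of the path. A slide preserves admissibility and
the set of vertices. It also preserves the set of labels of the paths of a
given color between two given vertices.

\emph{We claim that a one-colored path in $\Gamma^+$ with label $1$ is
closed.} Suppose such a path, of color $i$, runs from $u$ to $v\neq u$.
Reversing it if necessary, assume $v\neq o$. Choose an edge $e$ of color $i$
from another vertex to $v$, and slide all other ends of color $i$ at $v$
along $e$. Now $e$ is the only edge of color $i$ at $v$. So a reduced path
of color $i$ from $u$ to $v$ with label $1$ has the form $qe$, where $q$ does
not use $e$. Slide the initial end of $e$ back along $q$. Then $e$ joins $u$
to $v$ and has label $1$. Collapsing it gives an admissible graph with fewer
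vertices. This contradiction proves the claim.

Fix $i$ and take $g\in P_i'\setminus P_i$. Among the closed paths at $o$ in
$\Gamma^+$ with label $g$, choose one made of the fewest one-colored pieces.
Adjacent pieces have different colors. No piece has label $1$, because it
would be closed and could be omitted. By the normal form theorem for free
products there is just one piece, and it has color $i$. Since $g\notin P_i$,
the component $\Gamma_i$ of $o$ in the subgraph of $\Gamma$ of color $i$ is
not a tree.

For each $i$ delete one edge of $\Gamma_i$ lying outside a maximal tree of
$\Gamma_i$. This leaves a connected graph $\Gamma'$ with first Betti number
$\rk(J|P)-n$. The group $\pi_1\Gamma$ is generated by $\pi_1\Gamma'$ and one
loop at $o$ in each $\Gamma_i$, whose label lies in $J\cap N_i=P'_i$. Hence
$P'$ and the labels of a basis of $\pi_1\Gamma'$ generate $J$.
\end{proof}

\begin{prop}\label{p:count}
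Let $\tau$ be an automorphism of $N$ with $\tau N_i=N_i$ for all $i$. If an
$m$-ascending subgroup $H$ contains none of the $N_i$, then $m\geq n$.
\end{prop}

\begin{proof}
Put $P_i=H\cap N_i$ and $P=\langle P_1,\dots,P_n\rangle$. By (i) and (ii),
the groups $\tau^kP_i=\tau^kH\cap N_i$ increase with $k$ and have union
$N_i\neq P_i$. Hence $P_i$ is a proper subgroup of $\tau P_i$, and the groups
$\tau^kP$ increase to $N$.

The finite set $S$ of (iii) therefore lies in $\tau^aP$ for some $a\geq0$.
Then $H\subset\langle S\rangle_-\subset\tau^aP$, so
$\tau^{-a}H\subset P\subset H$. By (i), the number $r=\rk(H|P)$ is at most
$am$, and in particular finite. Now (i) and Lemma~\ref{l:fold}, applied to
$J=\tau H$, give
\[
r+m\ \geq\ \rk(\tau H|P)\ \geq\ \rk(\tau H|\tau P)+n\ =\ r+n.\qedhere
\]
\end{proof}

\section{Connected sums of knots: lower bounds}\label{s:lower}

We use Stallings' fibration theorem in the following form: \emph{a knot in
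$S^3$ is fibred if the commutator subgroup of its group is finitely
generated} (\cite{St1}; see also \cite[Ch.~5]{BZ}).

\begin{theo}\label{t:lower}
If $K$ is a non-fibred knot, then $\MN(nK)\geq2n$ for all $n\geq1$.
\end{theo}

\begin{proof}
Let $N_K$ be the commutator subgroup of the group of $K$, with $\tau$ the
conjugation by a meridian. Suppose that $N_K=\langle S\rangle_-$ and
$N_K=\langle S'\rangle_+$ for finite sets $S,S'$. Taking their union, assume
$S=S'$. For large $a$ the subgroup
$B=\langle S,\tau S,\dots,\tau^aS\rangle$ satisfies $\tau^{-1}S\subset B$ and
$\tau S\subset\tau^{-a}B$. Then $B$ is invariant under $\tau^{\pm1}$, so
$B=N_K$, contrary to Stallings' theorem. Reversing the orientation of $K$
replaces $\tau$ by $\tau^{-1}$ and does not change $\MN(nK)$. We may
therefore assume that
\begin{equation}\label{f:side}
N_K\neq\langle S\rangle_-\quad\text{for every finite set }S\subset N_K.
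\end{equation}

By van Kampen's theorem, the group of $nK$ is the amalgam of $n$ copies of
$N_K\rtimes\langle\mu\rangle$ over $\langle\mu\rangle$. Comparing
presentations, we see that it equals
$(N_1*\dots*N_n)\rtimes\langle\mu\rangle$, where each $N_i$ is a copy of $N_K$
with its automorphism $\tau$. Thus $N=N_1*\dots*N_n$.

Let $f$ be a regular Morse map for $nK$, and take $m$ and $H$ from
Proposition~\ref{p:morse}. The retraction $N\to N_i$ that kills the other
factors commutes with $\tau$. If $H$ contained $N_i$, applying this
retraction to (iii) would contradict \eqref{f:side}. So $m\geq n$ by
Proposition~\ref{p:count}, and $m_1(f)+m_2(f)\geq2m\geq2n$.
\end{proof}

\section{The Kinoshita--Terasaka and Conway knots: exact values}
\label{s:upper}

Let $w$ be a word in the generators $\sigma_1,\dots,\sigma_{s-1}$ of the
braid group and their inverses, in which every index occurs. Read the
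exponents of the letters $\sigma_j^{\pm1}$ in cyclic order, and let $\nu_j$
be the number of changes of sign. The next estimate extends Stallings'
theorem that closed homogeneous braids are fibred \cite{St3}. As in
\cite{BD}, it is proved by moving the critical values of a polynomial.

\begin{prop}[\cite{BD}]\label{p:braid}
The closure $L$ of $w$ satisfies $\MN(L)\leq\sum_j\nu_j$.
\end{prop}

\begin{proof}
Let $p(z)=(z-1)\cdots(z-s)$. Its critical points $c_j\in(j,j+1)$ are simple;
put $v_j=p(c_j)$. Let $U_j\subset\CC$ be a thin convex open neighborhood of
the segment from $0$ to $v_j$. The component $D_j$ of $p^{-1}(U_j)$ containing
$c_j$ is a thin disc around $[j,j+1]$, and $p:D_j\to U_j$ is a double
covering branched at $c_j$.

For a letter $\sigma_j^{\pm1}$, let a smooth loop $v(\theta)$ in $U_j$,
constant near its ends, run radially from $v_j$ towards $0$, then once around
a small circle about $0$ in the direction $\pm$, and radially back. Take a
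bump function $\beta$ with compact support in $U_j$, equal to $1$ near the
convex hull of the loop. Let $h_\theta$ be the time-one map of the vector
field $(v(\theta)-v_j)\beta$. Near $v_j$ it is the translation taking $v_j$
to $v(\theta)$. Put $p_\theta=h_\theta\circ p$ on $D_j$ and $p_\theta=p$
elsewhere. The flows deform the loop $0-v(\theta)$ into
$h_\theta^{-1}(0)-v_j$ within $\CC\setminus\{0\}$, so $h_\theta^{-1}(0)$ winds
$\pm1$ times around $v_j$. Its two preimages in $D_j$ are the zeros of
$p_\theta$ there, and they perform the half twist $\sigma_j^{\pm1}$.

Concatenate these families according to $w$. We get maps
$p_\theta:\CC\to\CC$, $\theta\in S^1$, whose zeros trace $L$. Each is an
orientation-preserving local diffeomorphism away from the $c_j$, and differs
from $p$ by a constant near each $c_j$. Let $\Delta=\{|p|\leq C\}$ with $C$
large, and write $S^3=(\Delta\times S^1)\cup(\partial\Delta\times D^2)$. Put
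$f=\arg p_\theta(z)$ on the first solid torus minus $L$, and $f=\arg p(z)$ on
the second. This map has the required form near $L$, with $p_\theta(z)$ as
the normal coordinate. Its derivative in $z$ vanishes only on the circles
$z=c_j$, where its Hessian in $z$ is non-degenerate.

It remains to adjust the functions $\varphi_j(\theta)=f(c_j,\theta)$. Such a
function makes one weakly monotone turn in the direction $\pm$ for each
letter $\sigma_j^{\pm1}$, and is otherwise constant. It can therefore be
approximated uniformly by a Morse map $\psi_j:S^1\to S^1$ with exactly
$\nu_j$ critical points. Add to $f$ the small function
$\sum_j\beta_j(z)\big(\psi_j(\theta)-\varphi_j(\theta)\big)$, where $\beta_j$
is a fixed bump function with small support, equal to $1$ near $c_j$. For a
close enough approximation the derivative in $z$ acquires no new zeros, and
it is unchanged near the $c_j$. The critical points of the new map are the
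points $(c_j,\theta)$ with $\psi_j'(\theta)=0$. At each of them the Hessian
is block diagonal and non-degenerate.
\end{proof}

\begin{theo}
$\MN(n\KT)=\MN(n\Co)=2n$ for every $n\geq1$.
\end{theo}

\begin{proof}
Both knots are non-trivial and have Alexander polynomial $1$. Neither is
fibred, since the Alexander polynomial of a fibred knot has degree twice the
genus. Theorem~\ref{t:lower} gives the lower bound.

Mirror images and reversal do not affect $\MN$, so for the upper bound we may
use the tabulated braid words \cite{W}:
\begin{align*}
\Co:&\quad \sigma_2^3\sigma_1\sigma_3^{-1}\sigma_2^{-2}\sigma_1
\sigma_2^{-1}\sigma_1\sigma_3^{-1},\\
\KT:&\quad \sigma_1^3\sigma_3^2\sigma_2\sigma_3^{-1}\sigma_1^{-2}\sigma_2
\sigma_1^{-1}\sigma_3^{-1}\sigma_2^{-1}.
\end{align*}
The first has $(\nu_1,\nu_2,\nu_3)=(0,2,0)$. In the second, move the last
three letters to the front and apply the braid relations:
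\begin{align*}
\sigma_3^{-1}(\sigma_1^{-1}\sigma_2^{-1}\sigma_1^3)\sigma_3^2\sigma_2
\sigma_3^{-1}\sigma_1^{-2}\sigma_2
&=\sigma_3^{-1}\sigma_2^3\sigma_1^{-1}(\sigma_2^{-1}\sigma_3^2\sigma_2)
\sigma_3^{-1}\sigma_1^{-2}\sigma_2\\
&=\sigma_3^{-1}\sigma_2^3\sigma_1^{-1}\sigma_3\sigma_2^2
\sigma_3^{-2}\sigma_1^{-2}\sigma_2.
\end{align*}
This word has $(\nu_1,\nu_2,\nu_3)=(0,0,2)$.

Thus each of the two knots $K$ is the closure of a word on four strands with
two changes of sign. Multiply $n$ copies of this word, with the indices
shifted by $0,3,\dots,3(n-1)$. The product is a word on $3n+1$ strands with
closure $nK$ and with $2n$ changes of sign. Proposition~\ref{p:braid} gives
$\MN(nK)\leq2n$.
\end{proof}

\section{A question}

Both lower bounds use the Morse map only through Proposition~\ref{p:morse}.
This suggests the following problem, a relative of a question raised for
closed $3$-manifolds in \cite{CT}.

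\begin{prob}
If the commutator subgroup of the group of a knot $K$ has an $m$-ascending
subgroup, is $\MN(K)\leq2m$?
\end{prob}

\end{document}
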